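\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Gone}{G1}
\newtheorem*{Gtwo}{G2}
\newtheorem*{Lone}{L1}
\newtheorem*{Hone}{H1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sW}{\mathsf{W}}

\title{Poincar\'e inequalities for the invariant distribution of the\\
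Unadjusted Langevin Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine whether the invariant distribution $\pi_\gamma$ of the Unadjusted
Langevin Algorithm with step size $\gamma$ inherits a Poincar\'e inequality from
its target $\pi\propto\e^{-U}$ on $\R^d$. This question was left open by Vempala
and Wibisono and by Altschuler and Talwar. If $U$ is convex with $L$-Lipschitz
gradient and $\gamma\le 1/L$, we show that the Poincar\'e constants satisfy
$\CP(\pi_\gamma)\le C(1+\gamma^2L^2d)^2\CP(\pi)$ with $C$ universal. The factor is
optimal for all values of $\gamma$, $L$ and $d$ in this range. Without convexity
the answer is negative. We construct a smooth potential on $\R^2$ with bounded
Hessian such that $\pi$ satisfies a Poincar\'e inequality while, for every
$\gamma>0$, the algorithm is geometrically ergodic and $\pi_\gamma$ satisfies none.
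\end{abstract}

\section{Introduction}

Many tasks in Bayesian statistics and machine learning call for samples from a
probability measure $\pi$ on $\R^d$ with density proportional to $\e^{-U}$, where
$d$ is large. The Langevin diffusion
$\dd \xi_t=-\nabla U(\xi_t)\dd t+\sqrt2\,\dd B_t$ leaves $\pi$ invariant. Its Euler
scheme with step size $\gamma>0$,
\begin{equation}\label{eq:ula}
X_{k+1}=X_k-\gamma\nabla U(X_k)+\sqrt{2\gamma}\,Z_{k+1},
\end{equation}
driven by independent standard Gaussian vectors $Z_k$, is known as the Unadjusted
Langevin Algorithm (ULA) \cite{RT}. Its invariant distribution $\pi_\gamma$, when it
exists, is in general not $\pi$.

The relaxation time of the diffusion in $\mathrm L^2(\pi)$ is the Poincar\'e
constant $\CP(\pi)$, that is, the least $C\in[0,\infty]$ such that
\[
\Var_\pi(f)\le C\int|\nabla f|^2\,\dd\pi\qquad\text{for all locally Lipschitz }f .
\]
This constant is finite when $U$ is convex \cite{KLS,Bobkov}. The constant
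$\CP(\pi_\gamma)$ plays the same role for the algorithm. The usual criteria say
nothing about it, because $\pi_\gamma$ has no explicit density and the chain
\eqref{eq:ula} is in general not reversible.

Vempala and Wibisono \cite{VW} proved rapid convergence of ULA in R\'enyi divergence
under the hypothesis that $\pi_\gamma$ satisfies a log-Sobolev or a Poincar\'e
inequality. They verified the hypothesis for strongly convex $U$ (see also
\cite{MalrieuTalay}) and left the other cases open. Altschuler and Talwar \cite{AT}
singled out the Poincar\'e inequality for convex $U$ as an open problem, and proved
as a first step that $\pi_\gamma$ has sub-exponential tails. A Poincar\'e inequality
is also known for drifts which are contractive at infinity, if the noise is large
enough \cite{LMM}. The convergence bounds of \cite{CELSZ} avoid the hypothesis and do
not decide whether it holds.

We settle the question for the Poincar\'e inequality. Let $\nabla U$ be
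$L$-Lipschitz. For convex potentials and $\gamma\le1/L$, we show that
\begin{equation}\label{eq:summary}
\sup_{U}\ \frac{\CP(\pi_\gamma)}{\CP(\pi)}\ \asymp\ (1+\gamma^2L^2d)^2 ,
\end{equation}
up to universal constants (Theorems~\ref{thm:main} and \ref{thm:sharp}). Thus the
inequality is always inherited, and the loss is bounded uniformly in the dimension
exactly when $\gamma L=O(d^{-1/2})$. If convexity is replaced by $\CP(\pi)<\infty$,
the inequality can fail for all step sizes at once, already in the plane
(Theorem~\ref{thm:counter}).

Our starting point is the method used by Durmus and Moulines \cite{DM}, building on
\cite{Dalalyan}, to bound the total variation error of ULA. The algorithm is compared
with an exact dynamics only during a final time window, with the help of Girsanov's
theorem, and the ergodicity of the exact dynamics erases the errors made earlier.
A Poincar\'e inequality depends on events of arbitrarily small probability, which a
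total variation bound does not see. We therefore run the window argument separately
at each probability level $\e^{-\ell}$, with a window of length proportional to
$\ell$. This shows that Lipschitz functions concentrate exponentially under
$\pi_\gamma$. One more window turns concentration into isoperimetry.

Section~\ref{sec:general} gives a criterion for the Poincar\'e inequality under
abstract assumptions. Section~\ref{sec:classes} treats log-concave targets and then
general ones. Most proofs are deferred to Section~\ref{sec:proofs}. A coupling
between ULA and the proximal sampler, which may be useful elsewhere, is constructed in
Section~\ref{sec:coupling}.

\subsection*{Notations and conventions}
The letters $c,C$ denote positive constants which may change from line to line. They
are universal except in Section~\ref{sec:proof-counter}. We write $Z$ for a standard
Gaussian vector, and $\Phi,\varphi$ for the distribution function and the density of
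$\mathcal N(0,1)$. For a Borel set $A$ and a probability measure $\mu$, put
$A^r=\{x:\operatorname{dist}(x,A)\le r\}$ and
$\mu^+(A)=\liminf_{r\downarrow0}\{\mu(A^r)-\mu(A)\}/r$. We set
$d_{\rm TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and
\[
d_r(\mu,\nu)=\sup_{A\text{ closed}}\{\mu(A)-\nu(A^r)\}
=\min_{\xi\sim\mu,\ \xi'\sim\nu}\PP(|\xi-\xi'|>r),
\]
where the second equality is Strassen's theorem.

A random vector $\xi\in\R^p$ is $\kappa^2$-sub-Gaussian if
$\E\e^{\ps v\xi}\le\e^{\kappa^2|v|^2/2}$ for all $v$. A centered $\kappa$-Lipschitz
function of $Z$ has this property \cite{BGL}. The identity
$\e^{\lambda|w|^2}=\E\e^{\sqrt{2\lambda}\ps wZ}$ gives, for such $\xi$, for
$w\in\R^p$ and $0\le2\lambda\kappa^2<1$,
\begin{equation}\label{eq:sg}
\E\e^{\lambda|w+\xi|^2}\le(1-2\lambda\kappa^2)^{-p/2}
\exp\Big(\frac{\lambda|w|^2}{1-2\lambda\kappa^2}\Big).
\end{equation}
Finally, by \cite[Proposition~4.1]{BL},
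\begin{equation}\label{eq:expint}
\CP(\pi)=1\quad\Longrightarrow\quad\pi(\e^{f-\pi(f)})\le3
\quad\text{for every $1$-Lipschitz }f .
\end{equation}

\section{General conditions for a Poincar\'e inequality}\label{sec:general}

In this section $F:\R^d\to\R^d$ is a Lipschitz map, $\gamma>0$, and
$R(x,\cdot)=\mathcal N(F(x),2\gamma\mathrm I_d)$. We first recall why a Poincar\'e
inequality yields a contraction in $\mathrm L^2$; compare \cite{VW,CCSW}.

\begin{lemma}\label{lem:var}
Let $F$ be $\kappa$-Lipschitz, let $X$ have an absolutely continuous law $\nu$, and
put $Y=F(X)+sZ$ with $s>0$ and $Z$ independent of $X$. If $\E f(Y)^2<\infty$, then
\[
\Var\E[f(Y)\mid X]\le\Big(1+\frac{s^2}{\kappa^2\CP(\nu)}\Big)^{-1}\Var f(Y).
\]
\end{lemma}

\begin{proof}
We may take $f$ bounded. The function $g(v)=\E f(v+sZ)$ satisfies
$s\nabla g(v)=\E[\{f(v+sZ)-g(v)\}Z]$, so $s^2|\nabla g(v)|^2\le\Var f(v+sZ)$. Hence
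\[
\Var f(Y)-\Var_\nu(g\circ F)\ge s^2\kappa^{-2}\,\nu(|\nabla(g\circ F)|^2)
\ge s^2\kappa^{-2}\CP(\nu)^{-1}\Var_\nu(g\circ F).\qedhere
\]
\end{proof}

Our criterion rests on two assumptions.

\begin{Gone}
The map $F$ is $1$-Lipschitz.
\end{Gone}

\begin{Gtwo}
The kernel $R$ has an invariant probability measure $\mu$, and there is
$D\ge\sqrt\gamma$ with the following property. For every $1$-Lipschitz $f$ there is
$m\in\R$ such that $\mu(|f-m|\ge r)\le2\e^{-r/D}$ for all $r\ge0$.
\end{Gtwo}

Under \textbf{G1}, two starting points can be compared over a window at a cost which
does not involve $d$. For diffusions and in total variation, such a bound is obtained
by reflection coupling in \cite[Section~5]{DM}. We need a version which remains
informative for rare events. It comes from the coupling by change of measure of
\cite{ATW}; for discrete time see \cite{FMTT} and, for part (ii), \cite{BSA}.

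\begin{lemma}\label{lem:girsanov}
Assume \textbf{G1}. Let $n\ge1$, $x,y\in\R^d$ and $\delta=|x-y|/\sqrt{2\gamma n}$.
For all measurable $f\ge0$ and all Borel sets $A$,
\[
\text{\rm(i)}\ \ R^nf(y)\le\e^{\delta^2/2}\{R^nf^2(x)\}^{1/2},\qquad
\text{\rm(ii)}\ \ R^n(y,A)\le\Phi\big(\Phi^{-1}(R^n(x,A))+\delta\big).
\]
In particular $d_{\rm TV}(R^n(x,\cdot),R^n(y,\cdot))\le\delta$.
\end{lemma}

\begin{proof}
Let $x\ne y$. Put $X_0=x$, $X'_0=y$ and, for $k<n$,
\[
X_{k+1}=F(X_k)+\sqrt{2\gamma}Z_{k+1},\qquad
X'_{k+1}=F(X'_k)+\sqrt{2\gamma}(Z_{k+1}-v_k),
\]
where $\sqrt{2\gamma}\,v_k=\{F(X'_k)-F(X_k)\}/(n-k)$. By induction
$|X'_k-X_k|\le(1-k/n)|x-y|$, so that $X'_n=X_n$ and $|v_k|^2\le\delta^2/n$. With
further independent $\mathcal N(0,1)$ variables $\zeta_k$, define
\[
\delta G=\sum_{k<n}\Big\{\ps{v_k}{Z_{k+1}}+(\delta^2/n-|v_k|^2)^{1/2}\zeta_{k+1}\Big\}.
\]
Given the past, each term has law $\mathcal N(0,\delta^2/n)$, so
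$G\sim\mathcal N(0,1)$. Under the measure $\e^{\delta G-\delta^2/2}\PP$, the vectors
$Z_{k+1}-v_k$ are independent and standard Gaussian. Therefore
$R^nf(y)=\E[f(X_n)\e^{\delta G-\delta^2/2}]$, and (i) follows from the
Cauchy--Schwarz inequality. Among events of probability $a$, the integral of
$\e^{\delta G-\delta^2/2}$ is largest on $\{G\ge-\Phi^{-1}(a)\}$, which gives (ii).
\end{proof}

For log-concave measures, concentration implies isoperimetry by a theorem of
E.~Milman \cite{Milman}. Ledoux \cite{Ledoux} gave semigroup proofs of results of this
type. The next statement adapts his argument, and requires neither reversibility nor
log-concavity of $\mu$.

\begin{theorem}\label{thm:iso}
Assume \textbf{G1} and \textbf{G2}. Then
$\mu^+(A)\ge cD^{-1}\min\{\mu(A),1-\mu(A)\}$ for every Borel set $A$. Consequently
$\CP(\mu)\le CD^2$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof-iso}.
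\end{proof}

\section{Classes of target densities and consequences for ULA}\label{sec:classes}

From now on $R_\gamma$ is the kernel of \eqref{eq:ula}, and the potential satisfies the
following condition.

\begin{Lone}
The function $U$ is continuously differentiable, $\e^{-U}$ is integrable, and $\nabla U$
is $L$-Lipschitz.
\end{Lone}

Exponentiating $-U(x-v)\ge-U(x)+\ps v{\nabla U(x)}-L|v|^2/2$ and integrating in $x$
gives the known fact \cite{Negrea} that
\begin{equation}\label{eq:score}
\nabla U\text{ is $L$-sub-Gaussian under }\pi .
\end{equation}
Since $R_\gamma$ has a positive continuous density, it is irreducible and aperiodic, and
compact sets are small. Let $V\ge1$, and suppose that $R_\gamma V\le\lambda V$ outside a
compact set, with $\lambda<1$ and $R_\gamma V$ locally bounded. Then $R_\gamma$ has a
unique invariant distribution $\pi_\gamma$ and is geometrically ergodic, and
$\pi_\gamma(V)<\infty$ \cite[Theorems~15.0.1 and 14.3.7]{MT}.

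\subsection{Log-concave densities}

\begin{Hone}
The potential $U$ is convex and $0<\gamma\le1/L$.
\end{Hone}

Under \textbf{L1} and \textbf{H1} the gradient is cocoercive:
\begin{equation}\label{eq:coco}
|\nabla U(x)-\nabla U(y)|^2\le L\ps{\nabla U(x)-\nabla U(y)}{x-y}.
\end{equation}
Hence $F=\mathrm{Id}-\gamma\nabla U$ satisfies \textbf{G1}, and it remains to check
\textbf{G2}. Set
\[
\Lambda=1+\gamma^2L^2d .
\]
A dilation of $\R^d$, with the corresponding change of step size, leaves $\gamma L$ and
$\CP(\pi_\gamma)/\CP(\pi)$ unchanged. So we may normalize $\CP(\pi)=1$. Then
\eqref{eq:score} gives $1=\operatorname{Cov}_\pi(x_1,\partial_1U)\le\sqrt L$, and
therefore $\gamma\le1$.

The drift function used in \cite{DM} for convex potentials gives a first bound, which is
sufficient when $\gamma L$ is of order one.

\begin{proposition}\label{prop:drift}
Assume \textbf{L1}, \textbf{H1} and $\CP(\pi)=1$, and let $x^\star$ minimize $U$. Then
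$R_\gamma$ is geometrically ergodic and
$\int\e^{|x-x^\star|/4}\pi_\gamma(\dd x)\le\e^{Cd}$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof-drift}.
\end{proof}

For smaller step sizes we use windows. Our exact dynamics is the proximal sampler
\cite{LST,CCSW}. Its kernel $P_\gamma$ moves from $y$ to $v=y+\sqrt\gamma Z$, and then to
a sample from
\begin{equation}\label{eq:piv}
\pi^v(\dd x)\propto\exp\{-U(x)-|x-v|^2/(2\gamma)\}\,\dd x .
\end{equation}
If $y\sim\pi$, then $\pi^v$ is the conditional law of $y$ given $v$. So $P_\gamma$
preserves $\pi$, and $P_\gamma=QQ^*$ on $\mathrm L^2(\pi)$, where
$Qf(y)=\E f(y+\sqrt\gamma Z)$. Lemma~\ref{lem:var} then gives the bound of \cite{CCSW}:
\begin{equation}\label{eq:gap}
\|P_\gamma^nf-\pi(f)\|_{\mathrm L^2(\pi)}
\le(1+\gamma/\CP(\pi))^{-n}\|f-\pi(f)\|_{\mathrm L^2(\pi)} .
\end{equation}

\begin{proposition}\label{prop:coupling}
Assume \textbf{L1} and \textbf{H1}. There exist processes $(X_k)$ and $(Y_k)$, Markov with
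respect to a common filtration with kernels $R_\gamma$ and $P_\gamma$, such that the
following holds with $W_k=Y_k+\gamma\nabla U(Y_k)$. We have $Y_0\sim\pi$, $X_0=W_0$, and
for all $N\ge1$,
\[
\E\exp\Big(\frac{|X_N-W_N|^2}{24N\gamma^3L^2}\Big)\le2^{d/2}.
\]
\end{proposition}

\begin{proof}
See Section~\ref{sec:coupling}.
\end{proof}

Let $\hat\pi$ be the common law of the $W_k$. The distance in
Proposition~\ref{prop:coupling} grows like $\sqrt N$. Restarting the comparison on
successive windows reduces this growth to a logarithm.

\begin{proposition}\label{prop:window}
Assume \textbf{L1}, \textbf{H1}, $\CP(\pi)=1$ and $\gamma L\le1/7$. For all $N\ge0$ and
$r\ge85\Lambda$,
\[
d_r(\hat\pi R_\gamma^N,\hat\pi)\le(1+N\gamma)\,\e^{-r/10}.
\]
\end{proposition}

\begin{proof}
Put $\ell=r/5\ge17\Lambda$, $n=\lceil4\ell/\gamma\rceil$, $T=n\gamma\in[4\ell,5\ell]$ and
$b=2\sqrt{T\ell}\le r$. Since $48\gamma^2L^2\le1$, Proposition~\ref{prop:coupling} and
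Jensen's inequality give $\E\e^{|X_k-W_k|^2/T}\le2^{24\gamma^2L^2d}\le\e^\ell$ for
$k\le2n$. Hence
\begin{equation}\label{eq:tail}
\PP(|X_k-W_k|>b)\le\e^{-3\ell},\qquad k\le2n .
\end{equation}
We claim that for every probability measure $\nu$,
\begin{equation}\label{eq:round}
d_b(\nu R_\gamma^{2n},\hat\pi)\le d_b(\nu,\hat\pi)+2\e^{-\ell/2}.
\end{equation}
Let $(\xi,\xi')$ be an optimal coupling for $d_b(\nu,\hat\pi)$, and put
$\nu_0=\PP(\xi\in\cdot\,,\ |\xi-\xi'|\le b)$. As $b^2/(2\gamma n)=2\ell$,
Lemma~\ref{lem:girsanov}(i) shows that
$\nu_0R_\gamma^nf\le\e^\ell(\hat\pi R_\gamma^nf^2)^{1/2}$ for all $f\ge0$. Thus
$\nu_0R_\gamma^n$ has a density $h$ with respect to $\hat\pi R_\gamma^n$, which is the law
of $X_n$, and
\[
\E h(X_n)\le1,\qquad \E h(X_n)^2\le\e^{2\ell}.
\]
For a closed set $A$, the Markov property of $(X_k)$ gives
\begin{align*}
\nu R_\gamma^{2n}(A)-d_b(\nu,\hat\pi)&\le\nu_0R_\gamma^{2n}(A)=\E[h(X_n)\one_A(X_{2n})]\\
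&\le\E[h(X_n)\one_{\{|X_{2n}-W_{2n}|>b\}}]+\E[h(X_n)\one_{A^b}(W_{2n})].
\end{align*}
The first term is the discretization error. By \eqref{eq:tail} and the Cauchy--Schwarz
inequality it is at most $\e^{-\ell/2}$. The second term is controlled by the ergodicity of
the exact chain. It equals $\E[h(X_n)P_\gamma^nf(Y_n)]$ with
$f=\one_{A^b}\circ(\mathrm{Id}+\gamma\nabla U)$. By \eqref{eq:gap} it is at most
\[
\hat\pi(A^b)+\e^\ell(1+\gamma)^{-n}\le\hat\pi(A^b)+\e^{\ell-T/2}\le\hat\pi(A^b)+\e^{-\ell}.
\]
This proves \eqref{eq:round}.

Now write $N=k+2nq$ with $0\le k<2n$. By \eqref{eq:tail},
$d_b(\hat\pi R_\gamma^k,\hat\pi)\le\e^{-3\ell}$. Apply \eqref{eq:round} $q$ times, and use
$2q\le N\gamma$ and $d_r\le d_b$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \textbf{L1} and \textbf{H1}. Then $R_\gamma$ has a unique invariant distribution
$\pi_\gamma$, and
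\[
\CP(\pi_\gamma)\le C\,(1+\gamma^2L^2d)^2\,\CP(\pi).
\]
Moreover $\pi_\gamma^+(A)\ge c\Lambda^{-1}\CP(\pi)^{-1/2}\min\{\pi_\gamma(A),1-\pi_\gamma(A)\}$
for every Borel set $A$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

\begin{corollary}\label{cor:chi}
Assume \textbf{L1} and \textbf{H1}. For every initial distribution $\nu$ and every $n\ge0$,
\[
\chi^2(\nu R_\gamma^n\,|\,\pi_\gamma)
\le\Big(1+\frac{c\gamma}{\Lambda^2\CP(\pi)}\Big)^{-n}\chi^2(\nu\,|\,\pi_\gamma).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:var} bounds the squared norm of $R_\gamma$ on the centered functions of
$\mathrm L^2(\pi_\gamma)$ by $(1+2\gamma/\CP(\pi_\gamma))^{-1}$. The adjoint, which
propagates densities, has the same norm.
\end{proof}

For $\gamma\le1/(L\sqrt d)$, any bound on $\CP(\pi)$ therefore transfers to $\pi_\gamma$ up
to a universal factor. For instance, \cite{Klartag} gives
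$\CP(\pi_\gamma)\le C\log(2d)\|\operatorname{Cov}(\pi)\|_{\rm op}$. For larger step sizes the
loss in Theorem~\ref{thm:main} does occur.

\begin{theorem}\label{thm:sharp}
For all $d\ge1$, $L>0$ and $\gamma\in(0,1/L]$, there is a potential satisfying \textbf{L1}
and \textbf{H1} for which $\CP(\pi_\gamma)\ge c\,(1+\gamma^2L^2d)^2\,\CP(\pi)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof-sharp}.
\end{proof}

This completes \eqref{eq:summary}. The resulting orders of magnitude are collected in
Table~\ref{tab:orders}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
 & $\gamma L\le d^{-1/2}$ & $d^{-1/2}\le\gamma L\le1$ & $\gamma L=1$\\ \hline
$\sup_U\CP(\pi_\gamma)/\CP(\pi)$ & $\Theta(1)$ & $\Theta(\gamma^4L^4d^2)$ & $\Theta(d^2)$
\end{tabular}
\caption{Worst-case loss in the Poincar\'e constant for log-concave targets.}
\label{tab:orders}
\end{table}

\subsection{Densities satisfying a Poincar\'e inequality}

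Convexity cannot be replaced by $\CP(\pi)<\infty$, however smooth $U$ is and however small
the step size.

\begin{theorem}\label{thm:counter}
There is $U\in C^\infty(\R^2)$, with bounded derivatives of every order $k\ge2$, such that
$\CP(\pi)<\infty$ and the following holds for every $\gamma>0$.
\begin{itemize}
\item[(a)] The kernel $R_\gamma$ is geometrically ergodic, with invariant distribution
$\pi_\gamma$.
\item[(b)] Every power of $R_\gamma$ has norm $1$ on the centered functions of
$\mathrm L^2(\pi_\gamma)$, and $\CP(\pi_\gamma)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof-counter}.
\end{proof}

Adding independent Gaussian coordinates gives an example in each dimension $d\ge2$. It was
known that a non-reversible chain can be geometrically ergodic without having a spectral gap
in $\mathrm L^2$ \cite{KM}. Here this happens for all Euler schemes of a reversible diffusion
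which has one.

The potential has a sequence of remote saddle points, and one flank of each carries a small
ripple. A discrete chain can climb this flank by stepping only where the slope is lowest, so
it reaches the saddle much more often than the diffusion does. The surplus then slides down
the other flank at constant flux for a long time, which a spectral gap does not allow.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:iso}}\label{sec:proof-iso}

Let $0<\mu(A)<1$. For $n\ge1$, put $s=\sqrt{2\gamma n}$ and $u=\Phi^{-1}(R^n\one_A)$. The
function $u$ is finite, because $\mu$ and $R^n(x,\cdot)$ are equivalent to Lebesgue measure.
It is $s^{-1}$-Lipschitz by Lemma~\ref{lem:girsanov}(ii). By \textbf{G2} there is $m$ such
that
\begin{equation}\label{eq:uconc}
\mu(|u-m|\ge r)\le2\e^{-rs/D},\qquad r\ge0 .
\end{equation}
By \textbf{G1}, the position of the chain after $n$ steps is an $s$-Lipschitz function of
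$(Z_1,\dots,Z_n)$. The Gaussian isoperimetric inequality \cite{BGL} thus gives
$R^n\one_{A^r}\ge\Phi(u+r/s)$. By invariance of $\mu$ and Fatou's lemma,
\[
\mu(A)=\int\Phi(u)\,\dd\mu,\qquad\mu^+(A)\ge s^{-1}\int\varphi(u)\,\dd\mu .
\]
The last integral is unchanged when $A$ is replaced by its complement. It is therefore enough
to find, when $a=\mu(A)\le1/2$, an $n$ for which $\int\varphi(u)\dd\mu\ge cas/D$.

Put $\ell=\log(1/a)$. Since $\Phi^{-1}(2a)\sim-\sqrt{2\ell}$ as $a\to0$, there is a universal
$a_0\le1/4$ such that $1+\Phi^{-1}(2a)\le-\sqrt\ell$ for $a\le a_0$.

Suppose that $a\le a_0$. As $D^2\ge\gamma$, we can choose $n$ with
$16D^2\ell\le s^2\le18D^2\ell$. By \eqref{eq:uconc}, $\mu(u>m-1)\ge1/2$. Hence
$\Phi(m-1)\le2a$ and $m\le-\sqrt\ell$. A second use of \eqref{eq:uconc} gives
$\mu(u>-\sqrt\ell/2)\le2a^2\le a/2$. Since $\varphi(t)\ge|t|\Phi(t)$ for $t\le0$,
\[
\int\varphi(u)\,\dd\mu\ge\frac{\sqrt\ell}{2}\int_{\{u\le-\sqrt\ell/2\}}\Phi(u)\,\dd\mu
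\ge\frac{a\sqrt\ell}4\ge\frac{as}{20D}.
\]

Suppose that $a_0<a\le1/2$, and choose $n$ with $16D^2\le a_0s^2\le18D^2$. By
\eqref{eq:uconc}, $\Var_\mu\Phi(u)\le\int(u-m)^2\dd\mu\le4D^2/s^2\le a/4$. Since
$\varphi\ge\Phi(1-\Phi)/2$,
\[
\int\varphi(u)\,\dd\mu\ge\tfrac12\{a(1-a)-\Var_\mu\Phi(u)\}\ge a/8\ge cas/D .
\]
This proves the isoperimetric inequality. The bound on $\CP(\mu)$ follows from Cheeger's
inequality: an isoperimetric constant $h$ gives $\CP(\mu)\le4/h^2$ (see \cite{Milman}).
\qed

\subsection{Proof of Proposition~\ref{prop:drift}}\label{sec:proof-drift}

We may assume that $\pi$ has mean zero and that $U(x^\star)=0$. Fix $x$ and a unit vector $v$
with $\ps vx=|x|$. By convexity, $U((x+y)/2)\le U(y)+U(x)/2$. We use \eqref{eq:expint}, the
substitution $z=(x+y)/2$ and Jensen's inequality:
\[
3\ge\int\e^{\ps vz}\pi(\dd z)\ge2^{-d}\e^{(|x|-U(x))/2}\int\e^{\ps vy/2}\pi(\dd y)
\ge2^{-d}\e^{(|x|-U(x))/2}.
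\]
Hence $U(x)\ge|x|-4d$, and in particular $|x^\star|\le4d$. With
$\phi(x)=(1+|x-x^\star|^2)^{1/2}$ we get $U\ge\phi-9d$.

By \eqref{eq:coco} and convexity,
$|x-\gamma\nabla U(x)-x^\star|^2\le|x-x^\star|^2-\gamma U(x)$. Therefore
\[
R_\gamma\phi\le\{\phi^2+\gamma(11d-\phi)\}^{1/2}\le\phi+\gamma\,\frac{11d-\phi}{2\phi}.
\]
Let $V=\e^{\phi/4}$. As $\phi$ is $1$-Lipschitz, Gaussian concentration gives
\[
R_\gamma V\le\exp(R_\gamma\phi/4+\gamma/16)
\le V\exp\Big\{\gamma\Big(\frac{11d}{8\phi}-\frac1{16}\Big)\Big\}.
\]
The right side is at most $\e^{-\gamma/32}V$ where $\phi\ge44d$. Since $\gamma\le1$, it is at
most $\e^{-\gamma/32}V+\gamma\e^{Cd}$ elsewhere. Geometric ergodicity follows, and integration
against $\pi_\gamma$ gives $\pi_\gamma(V)\le\gamma\e^{Cd}/(1-\e^{-\gamma/32})\le64\e^{Cd}$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Normalize $\CP(\pi)=1$. Existence and uniqueness of $\pi_\gamma$ follow from
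Proposition~\ref{prop:drift}. We show that for each $1$-Lipschitz $f$ there is $m$ with
\begin{equation}\label{eq:conc}
\pi_\gamma(|f-m|\ge r)\le\e^{C\Lambda-cr},\qquad r\ge0 .
\end{equation}
We may take $C\ge1$. A probability is at most its power of exponent $(\log2)/(C\Lambda)$, so
\eqref{eq:conc} implies \textbf{G2} with $D$ a universal multiple of $\Lambda$.
Theorem~\ref{thm:iso} then gives both assertions.

If $\gamma L>1/7$, then $d\le49\Lambda$, and Proposition~\ref{prop:drift} gives
\eqref{eq:conc} with $m=f(x^\star)$.

Let $\gamma L\le1/7$, and let $N$ satisfy $t=N\gamma\ge\e^{5\Lambda}$. Take an optimal coupling
of $\hat\pi R_\gamma^N$ and $\hat\pi$ for $d_r$, with $r=20\log t$, and run the chain for $N$
more steps. Proposition~\ref{prop:window} and the last assertion of Lemma~\ref{lem:girsanov}
give
\[
d_{\rm TV}(\hat\pi R_\gamma^{2N},\hat\pi R_\gamma^N)
\le\frac{1+t}{t^2}+\frac{20\log t}{\sqrt{2t}}\le Ct^{-1/4}.
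\]
Summing over $N,2N,4N,\dots$ and using ergodicity, we obtain
$d_{\rm TV}(\pi_\gamma,\hat\pi R_\gamma^N)\le Ct^{-1/4}$.

Now let $r\ge100\Lambda$ be arbitrary, and choose $N$ with
$\e^{r/20}\le N\gamma\le2\e^{r/20}$. By Proposition~\ref{prop:window} again,
\[
d_r(\pi_\gamma,\hat\pi)\le C\e^{-r/80}+3\e^{-r/20}.
\]
Put $m=\hat\pi(f)$. The function $f\circ(\mathrm{Id}+\gamma\nabla U)$ is $2$-Lipschitz, so
\eqref{eq:expint} gives $\hat\pi(|f-m|\ge r)\le6\e^{-r/2}$. Hence
$\pi_\gamma(|f-m|\ge2r)\le C\e^{-r/80}$ for $r\ge100\Lambda$, which implies \eqref{eq:conc}.
\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof-sharp}

For $U=L|x|^2/2$ one has $\CP(\pi_\gamma)=\CP(\pi)/(1-\gamma L/2)$. We may therefore assume
that $\gamma^2L^2d$ exceeds a large universal constant. By scaling, take $L=2$, so that
$\gamma\le1/2$. Put $p=d-1$, write $z=(x,y)\in\R\times\R^p$, and define
\[
s(y)=(|y|-\sqrt p)_+,\qquad h(z)=\max\{|x|,s(y)^2/2\},\qquad
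g(z)=\min_{z'}\{h(z')+|z-z'|^2/2\}.
\]
The Moreau envelope $g$ is convex with $1$-Lipschitz gradient. Let $U(z)=|y|^2/2+g(z)$. The
minimizer $z'$ is characterized by $z-z'\in\partial h(z')$, and $\nabla g(z)=z-z'$. From the
form of $\partial h$ we read off that
\begin{equation}\label{eq:moreau}
|\partial_xU|\le1,\qquad\partial_xU=0\ \text{ if }|x|<s(y)^2/8,\qquad
\nabla_yg=\beta\,y/|y|\ \text{ with }0\le\beta\le s(y)/2 .
\end{equation}

\emph{The target.} We have $|x|-1/2\le g\le h$, and $h=|x|$ on $\{|y|\le\sqrt p\}$. This set
has probability at least $1/2$ under $\pi_0\propto\e^{-|x|-|y|^2/2}$. Hence
$\pi\le2\sqrt\e\,\pi_0$. As $\CP(\pi_0)=4$, every $1$-Lipschitz function has variance at most
$8\sqrt\e$ under $\pi$. For a log-concave measure, $\CP$ is bounded by a universal multiple of
the supremum of these variances \cite{Milman}. Thus $\CP(\pi)\le C$.

\emph{The radius under $\pi_\gamma$.} Let $(x,y)\sim\pi_\gamma$, and let $(x',y')$ be the next
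state of the chain. Put $r=\gamma\sqrt p/24$, which is large by assumption, and
$t_0=\sqrt p+2r$. The conditional variance of $|y'|$ is at most $2\gamma$, so \eqref{eq:moreau}
gives $\E[\,|y'|\mid x,y]\ge\Theta(|y|)$, where
\[
\Theta(t)=\Big[\big\{(1-\gamma)t-\tfrac\gamma2(t-\sqrt p)_+\big\}^2+2\gamma(p-1)\Big]^{1/2}.
\]
The function $\Theta$ is nondecreasing and $(1-\gamma)$-Lipschitz on $\R_+$. Since
$t_0(t_0+r)\le p(1+\gamma/4)$,
\[
\Theta(t_0)^2-t_0^2=\gamma\{\gamma(t_0+r)^2-2t_0(t_0+r)+2p-2\}\ge\gamma(\gamma p/2-2)\ge0 .
\]
Let $V=(t_0-|y|)_+$ and $V'=(t_0-|y'|)_+$. Then $V'\le|(1-\gamma)V+M|$, where
$M=\E[\,|y'|\mid x,y]-|y'|$ is conditionally $2\gamma$-sub-Gaussian. By stationarity,
\eqref{eq:sg} and Jensen's inequality,
\[
\E\e^{V^2/4}\le(1-\gamma)^{-1/2}\big(\E\e^{V^2/4}\big)^{1-\gamma}.
\]
As $V$ is bounded, $\E\e^{V^2/4}\le(1-\gamma)^{-1/(2\gamma)}\le2$. It follows that
$\PP(s(y)<r)\le2\e^{-r^2/4}$.

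\emph{The first coordinate under $\pi_\gamma$.} Fix $\psi_0\in C_c^\infty((-1,1))$ equal to
$t^2/2$ on $[-1/2,1/2]$. Put $b=r^2/16$, $\psi=b^2\psi_0(\cdot/b)$ and
$\bar x=x-\gamma\partial_xU$. By \eqref{eq:moreau}, $\psi(\bar x)\ne\psi(x)$ forces
$s(y)^2/8\le|x|\le b+1$, and so $s(y)<r$. Hence
\[
\E|\psi(\bar x)-\psi(x)|\le Cb\gamma\,\e^{-r^2/4}.
\]
Next, $\psi''(v)\ge1-Cv^2/b^2$, and $\E(\bar x+\sqrt{2t}Z)^2\le\E x'^2=\E x^2$ for
$t\le\gamma$. Therefore
\[
\E\psi(x')-\E\psi(\bar x)=\int_0^\gamma\E\psi''(\bar x+\sqrt{2t}Z)\,\dd t
\ge\gamma(1-C\,\E x^2/b^2).
\]
Since $\E\psi(x')=\E\psi(x)$ and $r$ is large, these two bounds give $\E x^2\ge cb^2$. By
symmetry $\E x=0$, so $\CP(\pi_\gamma)\ge cb^2\ge c\gamma^4d^2$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}\label{sec:proof-counter}

In this subsection, constants may depend on everything except the scale index $j$ introduced
below.

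\paragraph{Step 1. A model function.}
There are $u:\R^2\to\R_+$, points $z_\pm$ and $\rho>0$ with the following properties. The
function $u$ is smooth and positive away from $0$, and equals $|z|^{3/2}$ outside a compact
subset of the annulus $\{1<|z|<2\}$. Its only critical points are $0$, $z_+$ and $z_-$, and
$u_\star:=u(z_+)<u(z_-)$. The squares $z_\pm+[-3\rho,3\rho]^2$ are disjoint and lie in the
annulus, and
\[
u(z_\pm+(x,y))=u(z_\pm)+(\pm y^2-x^2)/2,\qquad|x|,|y|\le3\rho .
\]

To see this, take a small chart $(s,t)$ in the annulus in which $|z|^{3/2}=t$, and add
$b_1(s)b_2(t)$, where $b_1,b_2\ge0$ are smooth bump functions. Choose $b_1$ so that its only
critical point in $\{b_1>0\}$ is a nondegenerate maximum of value $1$. Choose $b_2$ so that
$1+b_2'$ has exactly two zeros, both simple. This creates a nondegenerate maximum, a
nondegenerate saddle at a lower level, and no other critical point. The quadratic forms are
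then obtained from the Morse lemma, since an orientation-preserving germ of diffeomorphism
fixing a point extends to a diffeomorphism supported near that point.

\paragraph{Step 2. The potential.}
Let $\eta=\rho/100$. Fix smooth functions $\omega,\chi:\R^2\to[0,1]$ as follows. The function
$\omega$ is supported in $(-3\rho,3\rho)^2$ and equals $1$ on $[-2\rho,2\rho]^2$. The function
$\chi$ is supported in $(-2\eta,-\eta)\times(-\eta,\eta)$, and
$\bar\chi=\int\chi(x,0)\dd x>0$.

Let $j_0$ be large. For $j\ge j_0$ put $H_j=2^{2^j}$, and choose
$\epsilon_j\in\{\eta/m:5\le m\le j\}$ so that each value $\eta/m$, for integer $m\ge5$, is
taken infinitely often. We write
\[
H=H_j,\qquad S=H^{3/2},\qquad\lambda=\epsilon_jH^{1/2},\qquad(x_\pm,y_\pm)=z-Hz_\pm .
\]
On the annulus $\{H<|z|<2H\}$, define
\begin{align*}
U_0(z)&=S\,u(z/H)-\sum_\pm\omega(x_\pm/H,y_\pm/H)\sqrt{1+x_\pm^2},\\
U(z)&=U_0(z)+\lambda^2\chi(x_+/H,y_+/H)\sin(x_+/\lambda).
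\end{align*}
We call the last term the ripple. Outside these annuli let $U=U_0=|z|^{3/2}$, modified in the
unit disc so as to be smooth and nonnegative. Since $1\le\lambda\le H^{1/2}$, all derivatives
of $U$ of order at least $2$ are bounded. Also $U_0\ge0$, and $U$ and $U_0$ are comparable to
$|z|^{3/2}$ at infinity. Direct differentiation gives four further properties.

\begin{itemize}
\item[(P1)] The earlier annuli lie in $\{|z|\le2H^{1/2}\}$, and on $\{|z|\le H^2\}$ we have
$U_0(z)=Su(z/H)+O(H)$ and $\nabla U_0(z)=H^{1/2}\nabla u(z/H)+O(H^{1/4})$.
\item[(P2)] $|\nabla U-\nabla U_0|\le|\nabla U_0|/4$ everywhere.
\item[(P3)] The positive part of $\nabla^2U_0$ is bounded and tends to $0$ at infinity. Hence,
uniformly in $\xi\in\R^2$ as $|z|\to\infty$,
\[
\Gamma(z,\xi):=U_0(z+\xi)-U_0(z)-\ps{\nabla U_0(z)}\xi\le o(1)|\xi|^2 .
\]
\item[(P4)] If $|z|$ is large and $|\nabla U_0(z)|<1/2$, then $|x_\pm|\le1$ and
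$|y_\pm|\le H^{1/2}$ for some $j$ and some sign. At such a point $\nabla U=\nabla U_0$,
$\Delta U_0\le-c$, and $\Gamma(z,\xi)\le o(1)|\xi|^2-c\,\xi_1^2\one_{\{|\xi|\le1\}}$.
\end{itemize}

\paragraph{Step 3. Drift conditions.}
Let $V=\e^{U_0/2}$ and $g=\nabla U_0$. By (P2)--(P4), outside a compact set,
\[
\frac{\Delta V-\ps{\nabla U}{\nabla V}}V\le\frac12\Delta U_0-\frac18|g|^2\le-c .
\]
The existence of such a function $V\ge1$ implies $\CP(\pi)<\infty$
\cite[Theorem~1.4]{BBCG}.

Fix $\gamma>0$ for the rest of the proof. For $\theta\in(0,1)$, properties (P2) and (P3) and a
Gaussian integration give, as $|z|\to\infty$,
\begin{equation}\label{eq:theta}
\log\frac{R_\gamma\e^{\theta U_0}}{\e^{\theta U_0}}
\le-\gamma\theta\ps g{\nabla U}+\gamma\theta^2|g|^2+o(1)(1+|g|^2).
\end{equation}
For $\theta=1/2$, the right side is at most $-c$ where $|g|\ge1/2$ and $|z|$ is large. At the
points described in (P4), completing the square gives
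\[
R_\gamma V(z)/V(z)=\e^{-\gamma|g|^2/4}\,\E\exp\{\Gamma(z,\sqrt{2\gamma}Z)/2\},
\]
which is bounded away from $1$ for large $|z|$. So $R_\gamma V\le\e^{-c}V$ outside a compact
set, and (a) follows.

Let $\sK=\{|z|\le3H^{1/2}\}$, and let $\tau_A$ be the first time $k\ge1$ with $X_k\in A$. For
large $j$ and $z\notin\sK$, the drift condition gives $\PP_z(\tau_\sK>k)\le\e^{-ck}V(z)$.
Hence, uniformly in $H<|z|<2H$,
\begin{equation}\label{eq:time}
\E_z\tau_\sK\le CS,\qquad\PP_z(\tau_\sK>S^2)\le\e^{-cS^2}.
\end{equation}

Choose $\epsilon=\eta/m$ so small that
$2\beta:=\epsilon\bar\chi-(2\uppi+\gamma)^2\epsilon^2/(4\gamma^2)>0$. Then choose $a>0$ with
$41a^2<\min(\beta,3\eta^2)$. From now on $j\to\infty$ along the indices with
$\epsilon_j=\epsilon$. For intervals $I,J$ write $[I;J]=H(z_++I\times J)$, and put
\[
\sA=\big[[a,2a];J_0\big],\qquad\sB=\big[[3a,9a];J_0\big],\qquad
\sW=\big[[-2\eta,-\eta];[-\eta,\eta]\big],
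\]
where $J_0=[-\rho/2,\rho/2]$. The rectangle $\sW$ carries the ripple, while $\sA$ and $\sB$ lie
on the other side of the saddle. The next two steps are estimates of Freidlin--Wentzell type
\cite{FW}.

\paragraph{Step 4. The mass of $\sA$.}
We show that for large $j$,
\begin{equation}\label{eq:lowerA}
\pi_\gamma(\sA)\ge\e^{-(u_\star-\beta)S}.
\end{equation}
Let $0<\delta<a$. The descending gradient line of $u$ issued from $z_++(-\delta,0)$ first
follows the horizontal axis through $z_+$. It stays below the level $u_\star$, so it converges
to $0$, which it reaches in finite time because $u=|z|^{3/2}$ near $0$.

Let $\zeta:[0,T]\to\R^2$ be the path which climbs this line in reverse, moves at constant speed
to $z_++(\delta,0)$ in unit time, and then follows $-\nabla u$ down to $z_++(3a/2,0)$. It is
piecewise $C^1$, and
\[
\mathcal I:=\frac14\int_0^T|\dot\zeta+\nabla u(\zeta)|^2\,\dd t\le u_\star+3\delta^2 .
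\]
As $u$ increases along the first piece, $H\zeta$ meets $\sW$ only along the segment
$[[-2\eta,-\eta];\{0\}]$, which it crosses in time $\log2$. On this segment
$\dot\zeta=\nabla u(\zeta)=(q,0)$, with $q$ decreasing from $2\eta$ to $\eta$.

Put $h=\gamma H^{-1/2}$ and $z_k=H\zeta(kh)+(e_k,0)$ for $0\le k\le n=\lfloor T/h\rfloor$. If
$H\zeta(kh)$ is on the segment, choose $|e_k|\le\uppi\lambda$ so that $\cos(x_+/\lambda)=-1$ at
$z_k$. Otherwise let $e_k=0$. Write $\chi_k=\chi(\zeta(kh)-z_+)$, $q_k=q(kh)$ and
$w_k=z_{k+1}-z_k+\gamma\nabla U(z_k)$. Then $w_k=O(H^{1/2})$ for all $k$. By (P1), apart from a
bounded number of indices at the junctions of the three pieces,
\[
w_k=\gamma H^{1/2}\{\dot\zeta+\nabla u(\zeta)\}(kh)
+(e_{k+1}-e_k-\gamma\lambda\chi_k,0)+o(H^{1/2}).
\]
The middle term vanishes except for $h^{-1}\log2+O(1)$ consecutive indices. Expanding the
squares gives
\[
\sum_{k<n}\frac{|w_k|^2}{4\gamma}\le S\mathcal I+H^{1/2}\sum_kq_k(e_{k+1}-e_k)
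-\epsilon S\sum_khq_k\chi_k+\frac{(2\uppi+\gamma)^2}{4\gamma^2}\epsilon^2S+o(S).
\]
By summation by parts, $\sum_kq_k(e_{k+1}-e_k)=O(\lambda)$. The Riemann sum $\sum_khq_k\chi_k$
tends to $\bar\chi$. So the right side is at most $(u_\star+3\delta^2-2\beta+o(1))S$.

From any point within distance $1$ of $z_k$, the chain moves to within distance $1$ of $z_{k+1}$
with probability at least $c\exp\{-(|w_k|+C)^2/(4\gamma)\}$. Moreover $z_0=0$, the unit disc
around $z_n$ lies in $\sA$, and $n=O(H^{1/2})$. By invariance,
\[
\pi_\gamma(\sA)\ge\pi_\gamma(|z|\le1)\exp\Big\{-\sum_{k<n}\frac{|w_k|^2}{4\gamma}-O(H)\Big\}.
\]
Since $3\delta^2<\beta$, this proves \eqref{eq:lowerA}.

\paragraph{Step 5. The mass of $\sB$.}
Put $\sF=\sA\cup\sK$ and $\sE=\{U_0\ge(u_\star-41a^2)S\}$. For large $j$, (P1) shows that
$\sB\subset\sE$ and that $U_0\ge(u_\star-3\eta^2)S$ on $\sW\cup\sE$. Outside
$\sK\cup\sW\cup\sE$ we have $\nabla U=g$, and $|g|\ge1/2$ by (P4). So for fixed
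$\theta\in(0,1)$ and large $j$, \eqref{eq:theta} gives
$R_\gamma\e^{\theta U_0}\le\e^{\theta U_0}$ there. With $\sigma=\tau_{\sK\cup\sW\cup\sE}$,
optional stopping yields
\begin{equation}\label{eq:stop}
\E_z\e^{\theta U_0(X_\sigma)}\le R_\gamma\e^{\theta U_0}(z)\le
\begin{cases}\e^{\theta U_0(z)},&z\notin\sK\cup\sW\cup\sE,\\ \e^{o(S)},&z\in\sK .\end{cases}
\end{equation}

We first check that the ripple is of little help in reaching $\sB$ without crossing $\sA$:
\begin{equation}\label{eq:p}
\sup_{z\in\sW}\PP_z(\tau_\sB<\tau_\sF)\le\e^{-3\eta^2S}.
\end{equation}
Start the chain in $\sW$, and let $\tau\le\tau_\sK$ be its exit time from $[(-\rho,a);J_0]$. In
this rectangle $\partial_yU=H^{-1/2}y_++O(1)$. Hence for $k\le\tau$, the coordinate $y_+$ of
$X_k$ is bounded in absolute value by $\eta H+O(H^{1/2})+|G_k|$, where
\[
G_k=\sqrt{2\gamma}\sum_{i=1}^k(1-\gamma H^{-1/2})^{k-i}Z_i^{(2)}
\]
is a centered Gaussian variable of variance at most $2H^{1/2}$. By \eqref{eq:time} and a union
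bound, outside an event of probability $\e^{-(\rho^2/64-o(1))S}$ we have $\tau\le S^2$, and
$|G_k|\le\rho H/4$ and $|Z_k|\le H^{9/10}$ for all $k\le S^2$.

In that case the chain leaves the rectangle through a vertical side, with an overshoot $o(H)$.
On the right side it lands in $\sA$. On the left side it lands at a point where
$U_0\le(u_\star-\rho^2/4)S$. By \eqref{eq:stop} with $\theta=1/2$, it then reaches $\sB$ before
$\sK$ with probability at most $\e^{-(\rho^2/4-3\eta^2)S/2}$. As $\eta=\rho/100$, this proves
\eqref{eq:p}.

Now start from $z\in\sK$. On $\{\tau_\sB<\tau_\sF\}$ we have $X_\sigma\in\sE\cup\sW$. By
\eqref{eq:stop}, \eqref{eq:p} and the strong Markov property,
\[
\PP_z(\tau_\sB<\tau_\sF)\le\e^{o(S)}\Big\{\e^{-\theta(u_\star-41a^2)S}
+\e^{-\theta(u_\star-3\eta^2)S-3\eta^2S}\Big\}.
\]
Choose $\theta<1$ with $\theta(u_\star-41a^2)>u_\star-\beta$. By \eqref{eq:lowerA}, the right
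side is then at most $\pi_\gamma(\sA)$ for large $j$. Kac's formula
\cite[Theorem~10.4.9]{MT} and \eqref{eq:time} give
\begin{align}
\pi_\gamma(\sB)&=\int_\sF\E_z\Big[\sum_{k=1}^{\tau_\sF}\one_\sB(X_k)\Big]\pi_\gamma(\dd z)
\notag\\
&\le\Big\{\pi_\gamma(\sA)+\sup_{z\in\sK}\PP_z(\tau_\sB<\tau_\sF)\Big\}
\sup_{z\in\sB}\E_z\tau_\sK\le CS\,\pi_\gamma(\sA).\label{eq:upperB}
\end{align}

\paragraph{Step 6. Conclusion.}
On $[[0,\rho];[-\rho,\rho]]$ we have $-\nabla U=H^{-1/2}(x_+,-y_+)+O(1)$. Let
$N=\lfloor\gamma^{-1}H^{1/2}\log4\rfloor$. Over $N$ steps, the $O(1)$ terms move the chain by
$O(H^{1/2})$, and the noise moves it by $O(H^{1/4})$ in probability. So the chain started at
$(x_+,y_+)$ in $\sA$ is at time $N$ within $o(H)$ of $(4x_+,y_+/4)$, with probability tending
to $1$ uniformly. Thus $R_\gamma^N\one_\sB\ge1/2$ on $\sA$ for large $j$.

Suppose that some power of $R_\gamma$ has norm less than $1$ on the centered functions of
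$\mathrm L^2(\pi_\gamma)$. Then the norm of $R_\gamma^N$ on these functions is at most
$C\e^{-cN}$, and
\[
\tfrac12\pi_\gamma(\sA)\le\int_\sA R_\gamma^N\one_\sB\,\dd\pi_\gamma
\le\pi_\gamma(\sA)\pi_\gamma(\sB)+C\e^{-cN}\{\pi_\gamma(\sA)\pi_\gamma(\sB)\}^{1/2}.
\]
With \eqref{eq:upperB} this gives $1/2\le\pi_\gamma(\sB)+CH^{3/4}\e^{-cH^{1/2}}$. The right
side tends to $0$, because $\sB$ escapes to infinity. This contradiction proves the first claim
of (b). The second follows from Lemma~\ref{lem:var}, since $\mathrm{Id}-\gamma\nabla U$ is
Lipschitz. \qed

\section{A coupling between ULA and the proximal sampler}\label{sec:coupling}

We prove Proposition~\ref{prop:coupling}. For strongly convex potentials, Pedrotti and Whalley
\cite{PW} obtained a Wasserstein bias of order $\gamma\sqrt d$, and the idea that the one-step
errors of ULA cancel instead of adding up is theirs. We need exponential moments, and have no
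strong convexity. Our observation is that, after the change of variables
$\mathrm{Id}+\gamma\nabla U$, the proximal sampler is a gradient step with Gaussian noise, up to
a small sub-Gaussian martingale difference.

We use Caffarelli's contraction theorem \cite{Caffarelli} in the following form \cite{CPo}. If
$\nabla^2V_1\preceq b\,\mathrm I_d$ and $\nabla^2V_2\succeq a\,\mathrm I_d$ with $a>0$, then the
Brenier map from the probability density $\e^{-V_1}$ to the probability density $\e^{-V_2}$ is
$\sqrt{b/a}$-Lipschitz. By mollification and stability of optimal maps, this also applies to
potentials whose gradient is only Lipschitz.

\begin{lemma}\label{lem:caff}
Assume \textbf{L1} and \textbf{H1}. Let $J_v$ be the Brenier map from
$\mathcal N(0,\mathrm I_d)$ to the measure $\pi^v$ in \eqref{eq:piv}, and put
\[
M_v(z)=J_v(z)+\gamma\nabla U(J_v(z))-v-\sqrt\gamma\,z .
\]
Then $M_v(Z)$ is $3\gamma^3L^2$-sub-Gaussian for every $v\in\R^d$.
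\end{lemma}

\begin{proof}
The map $J_v$ is $\sqrt\gamma$-Lipschitz and its inverse is $(\gamma^{-1}+L)^{1/2}$-Lipschitz.
Its Jacobian is symmetric and nonnegative, so almost everywhere its eigenvalues lie in
$[\sqrt\gamma(1+\gamma L)^{-1/2},\sqrt\gamma]$. Hence $J_v-\sqrt\gamma\,\mathrm{Id}$ is
$\frac12\gamma^{3/2}L$-Lipschitz, and $M_v$ is $\frac32\gamma^{3/2}L$-Lipschitz. Finally
$\E M_v(Z)=-\gamma\int\nabla\log\pi^v\,\dd\pi^v=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
By stability of optimal maps, $(v,z)\mapsto J_v(z)$ is continuous. Let $Y_0\sim\pi$, let
$Z'_k,Z''_k$ be independent standard Gaussian vectors, and let $(\mathcal F_k)$ be the
filtration generated by all these variables. Put
\[
v_k=Y_k+\sqrt\gamma Z'_{k+1},\qquad Y_{k+1}=J_{v_k}(Z''_{k+1}),\qquad
Z_{k+1}=(Z'_{k+1}+Z''_{k+1})/\sqrt2 ,
\]
and define $(X_k)$ by \eqref{eq:ula} with $X_0=W_0$. Both processes have the required kernels,
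and
\[
W_{k+1}=W_k-\gamma\nabla U(Y_k)+\sqrt{2\gamma}Z_{k+1}+M_{v_k}(Z''_{k+1}).
\]
With $D_k=X_k-W_k$ and $G_k=\nabla U(X_k)-\nabla U(Y_k)$, this gives
$D_{k+1}=D_k-\gamma G_k-M_{v_k}(Z''_{k+1})$. Since $D_k=X_k-Y_k-\gamma\nabla U(Y_k)$, inequality
\eqref{eq:coco} and $\gamma L\le1$ imply
\[
|D_k-\gamma G_k|^2\le|D_k|^2-\frac\gamma L|G_k|^2+2\gamma^2|G_k||\nabla U(Y_k)|
\le|D_k|^2+\gamma^3L|\nabla U(Y_k)|^2 .
\]
Let $\lambda_k=\{6\gamma^3L^2(N+k)\}^{-1}$. By Lemma~\ref{lem:caff} and \eqref{eq:sg},
\[
\E[\e^{\lambda_{k+1}|D_{k+1}|^2}\mid\mathcal F_k]
\le\Big(\frac{\lambda_k}{\lambda_{k+1}}\Big)^{d/2}
\exp\Big\{\lambda_k|D_k|^2+\frac{|\nabla U(Y_k)|^2}{6NL}\Big\}.
\]
Put $\Sigma=(6NL)^{-1}\sum_{k<N}|\nabla U(Y_k)|^2$. As $D_0=0$ and $\lambda_0=2\lambda_N$,
iteration gives $\E\e^{\lambda_N|D_N|^2-\Sigma}\le2^{d/2}$. Each $Y_k$ has law $\pi$, so
Jensen's inequality, \eqref{eq:score} and \eqref{eq:sg} give
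$\E\e^\Sigma\le\pi(\e^{|\nabla U|^2/(6L)})\le2^{d/2}$. By the Cauchy--Schwarz inequality,
$\E\e^{\lambda_N|D_N|^2/2}\le2^{d/2}$. This is the claim, because
$\lambda_N/2=(24N\gamma^3L^2)^{-1}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} J.~M. Altschuler and K.~Talwar. Concentration of the Langevin algorithm's
stationary distribution. arXiv:2212.12629.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel
estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin. A simple proof of the
Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun.
Probab.} 13, 2008.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov
Diffusion Operators}. Springer, 2014.

\bibitem{Bobkov} S.~G. Bobkov. Isoperimetric and analytic inequalities for log-concave
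probability measures. \emph{Ann. Probab.} 27, 1999.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's
concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields}
107, 1997.

\bibitem{BSA} J.~Bok, W.~Su and J.~M. Altschuler. Shifted interpolation for differential
privacy. \emph{ICML}, 2024.

\bibitem{Caffarelli} L.~A. Caffarelli. Monotonicity properties of optimal transportation and
the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal
algorithm for sampling. \emph{COLT}, 2022.

\bibitem{CELSZ} S.~Chewi, M.~A. Erdogdu, M.~B. Li, R.~Shen and M.~Zhang. Analysis of Langevin
Monte Carlo from Poincar\'e to log-Sobolev. arXiv:2112.12662.

\bibitem{CPo} S.~Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's
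contraction theorem via covariance inequalities. \emph{C. R. Math.} 361, 2023.

\bibitem{Dalalyan} A.~S. Dalalyan. Theoretical guarantees for approximate sampling from smooth
and log-concave densities. \emph{J. R. Stat. Soc. Ser. B} 79, 2017.

\bibitem{DM} A.~Durmus and \'E.~Moulines. Non-asymptotic convergence analysis for the
Unadjusted Langevin Algorithm. \emph{Ann. Appl. Probab.} 27, 2017. arXiv:1507.05021.

\bibitem{FMTT} V.~Feldman, I.~Mironov, K.~Talwar and A.~Thakurta. Privacy amplification by
iteration. \emph{FOCS}, 2018.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical
Systems}. Third edition, Springer, 2012.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex
bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets.
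\emph{Ars Inven. Anal.}, 2023.

\bibitem{KM} I.~Kontoyiannis and S.~P. Meyn. Geometric ergodicity and the spectral gap of
non-reversible Markov chains. \emph{Probab. Theory Related Fields} 154, 2012.

\bibitem{Ledoux} M.~Ledoux. From concentration to isoperimetry: semigroup proofs.
\emph{Contemp. Math.} 545, 2011.

\bibitem{LST} Y.~T. Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted
Gaussian oracle. \emph{COLT}, 2021.

\bibitem{LMM} L.~Liu, M.~B. Majka and P.~Monmarch\'e. $L^2$-Wasserstein contraction for Euler
schemes of elliptic diffusions and interacting particle systems. \emph{Stochastic Process.
Appl.}, 2025.

\bibitem{MalrieuTalay} F.~Malrieu and D.~Talay. Concentration inequalities for Euler schemes.
In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2004}. Springer, 2006.

\bibitem{MT} S.~Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second
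edition, Cambridge University Press, 2009.

\bibitem{Milman} E.~Milman. On the role of convexity in isoperimetry, spectral gap and
concentration. \emph{Invent. Math.} 177, 2009.

\bibitem{Negrea} J.~Negrea. \emph{Approximations and scaling limits of Markov chains with
applications to MCMC and approximate inference}. PhD thesis, University of Toronto, 2022.

\bibitem{PW} F.~Pedrotti and P.~A. Whalley. Wasserstein mixing time of the unadjusted Langevin
algorithm. arXiv:2608.02430.

\bibitem{RT} G.~O. Roberts and R.~L. Tweedie. Exponential convergence of Langevin distributions
and their discrete approximations. \emph{Bernoulli} 2, 1996.

\bibitem{VW} S.~S. Vempala and A.~Wibisono. Rapid convergence of the Unadjusted Langevin
Algorithm: isoperimetry suffices. arXiv:1903.08568v4.

\end{thebibliography}
\end{document}
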